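\documentclass[twocolumn,amsmath,amssymb,aps,prx]{revtex4}
\usepackage{bm}
\newcommand{\Ep}{E_\mathrm{p}}
\newcommand{\UIB}{U_\mathrm{IB}}
\newcommand{\EB}{E_\mathrm{B}}
\newcommand{\EI}{E_\mathrm{I}}
\newcommand{\HB}{\hat H_\mathrm{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Charged lattice Bose polarons and their critical exponents at the Mott--superfluid transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity moving through a gas near a quantum phase transition is a demanding test of the quasiparticle concept. For the two-dimensional Bose-Hubbard model, a ladder resummation has predicted a cusp in the polaron energy and a new ground-state polaron at the Mott insulator (MI) to superfluid (SF) transition, but it treats the critical fluctuations as Gaussian. Here, we analyze these features without expanding in either interaction. We first prove, for every hopping and every impurity-boson coupling, that the energy needed to add a boson in the presence of the impurity lies between the edges of the Mott lobe. The canonical and grand canonical polaron energies therefore coincide at the critical point and in the SF. In the MI they differ by at most $|q|$ Mott gaps, where $q$ is the number of bosons bound to the impurity. Assuming $O(2)$ universality and a quantized $q$, we then derive the critical behavior of the interacting theory. For $q\neq0$, the energy has a one-sided cusp equal to $|q|/2$ times the gap. The residue of the new polaron grows from zero as a power of the condensate fraction, with exponents $1$, $2.38$ and $4.06$ for $|q|=1,2,3$. For $q=0$ there is no cusp, and the slope of the energy inherits the specific-heat anomaly of the XY model. This offers an explanation for a recently reported finite-size exponent. Two solvable strong-coupling limits confirm the theory.
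\end{abstract}

\maketitle

\section{Introduction}

A particle injected into a quantum gas polarizes its surroundings and usually becomes a polaron, a quasiparticle with a definite energy and a nonzero overlap with the bare particle. Cold atoms have made it possible to measure these quantities accurately in ideal and weakly interacting gases~\cite{Massignan,Grusdt}. A bath at a quantum critical point is a harder case, because it has no quasiparticles of its own.

The standard example is the MI-SF transition of the Bose-Hubbard model at integer filling~\cite{Fisher}. Punk and Sachdev showed that a weakly coupled mobile impurity remains a quasiparticle at this transition~\cite{Punk}, and Colussi \textit{et al.} followed it across the phase diagram with the quantum Gutzwiller (QGW) method~\cite{Colussi}. Alhyder \textit{et al.} reached strong coupling by summing ladder diagrams on top of the QGW bath~\cite{Alhyder}. They found a cusp in one polaron branch and a new ground-state polaron on the SF side. They also pointed out that fixing the particle number and fixing the chemical potential give different results, and left the thermodynamic limit of this difference open. A variational version of their scheme finds discontinuities in the ground state at the transition~\cite{Alhyder26}. Quantum Monte Carlo (QMC) simulations show that a strongly coupled impurity binds bosons or holes in the MI~\cite{Hartweg,Zhang}. At weak coupling, they give a finite-size exponent for the polaron energy that has no theoretical explanation~\cite{Cufar}.

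Several ideas from related problems are used below. A static potential at the critical point binds an integer charge, except at isolated ``halon'' couplings where the charge changes~\cite{Huang,Chen,Whitsitt}. Power-law thresholds are known for gapped excitations coupled to critical modes~\cite{Troyer,Powell}. Local observables generically share the singularity of the energy density~\cite{Langer}.

In this paper, we obtain two kinds of results. The first is a rigorous inequality, valid for all parameters, that answers the question about the ensembles. The second is the critical behavior of the polaron energy, residue and line shape at strong coupling, summarized in Table~\ref{tab}. It is derived by field theory from two stated assumptions, and we check it against two solvable limits. The cusp and the new polaron of Ref.~\cite{Alhyder} turn out to have a common origin in the charge bound to the impurity.

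\section{System}\label{sec:system}

We consider one impurity and $N$ bosons on a periodic square lattice with $M=L^2$ sites,
\begin{align}
\HB&=-t\sum_{\langle\bm r,\bm s\rangle}(\hat a^\dagger_{\bm r}\hat a_{\bm s}+\text{h.c.})+\frac U2\sum_{\bm r}\hat n_{\bm r}(\hat n_{\bm r}-1),\nonumber\\
\hat H&=\HB+\sum_{\bm k}\varepsilon_{\bm k}\hat c^\dagger_{\bm k}\hat c_{\bm k}+\UIB\sum_{\bm r}\hat n_{I,\bm r}\hat n_{\bm r}.\label{eq:H}
\end{align}
Here $t,U>0$, $\hat c^\dagger$ creates the impurity, and $\varepsilon_{\bm k}=4t-2t(\cos k_x+\cos k_y)$. A subscript $0$ on $\hat a$ or $\hat c$ denotes zero momentum. The ground states without and with the impurity are $|\Psi_N\rangle$ and $|\Phi_N\rangle$, with energies $\EB(N)$ and $\EI(N)$. By the Perron-Frobenius theorem they are unique and have positive amplitudes in the site basis.

At unit filling, the zero-momentum Green's function and spectral function are given by
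\begin{align}
G(\tau)&=\langle\Psi_M|\hat c_0e^{-\tau[\hat H-\EB(M)]}\hat c_0^\dagger|\Psi_M\rangle\nonumber\\
&=\int\frac{d\omega}{2\pi}A(\omega)e^{-\omega\tau}.
\end{align}
The lowest line has energy $\Ep=\EI(M)-\EB(M)$ and residue $Z=|\langle\Phi_M|\hat c_0^\dagger|\Psi_M\rangle|^2$.

To allow for a reservoir, we also need the sectors with $q$ extra bosons,
\begin{align}
\cE_q&=\EI(M+q)-\EB(M),\nonumber\\
b_q&=\EB(M+q)-\EB(M),
\end{align}
so that $\Ep=\cE_0$. For fixed $q$ these numbers are bounded uniformly in $L$, and $b_q$ is convex in $q$ (App.~\ref{app:worldline}). By the thermodynamic limit we mean any sequence $L\to\infty$ along which they all converge. In this limit, we define the lobe edges and the Mott gap by
\begin{equation}
\mu_\pm=\lim_{q\to\pm\infty}b_q/q,\qquad\Delta=\mu_+-\mu_-.
\end{equation}
Convexity places $\mu_\pm$ between the left and right derivatives of the energy per site $e(n)$ at $n=1$. Hence $\Delta=0$ whenever $n(\mu)$ has no plateau at unit filling, that is, at the critical point and in the SF.

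For $\mu$ on the plateau, $-b_{-1}\le\mu\le b_1$, the grand canonical polaron energy is
\begin{equation}\label{eq:gc}
\Ep^{\rm gc}(\mu)=\inf_q(\cE_q-\mu q).
\end{equation}
The limit $L\to\infty$ is taken first, so the impurity may exchange any finite number of bosons with the reservoir.

\section{Methods}

We use two methods. The one in Sec.~\ref{sec:world} is exact on the lattice, while the one in Sec.~\ref{sec:field} describes the vicinity of the transition.

\subsection{Impurity worldlines}\label{sec:world}

In imaginary time, the impurity performs a random walk $\gamma(\tau)$ that jumps to each neighboring site at rate $t$. For a given walk, the bosons feel a moving potential. With $|\phi_N\rangle=(\hat a_0^\dagger)^N|0\rangle/\sqrt{N!}$, their amplitude is the time-ordered exponential
\begin{equation}\label{eq:w}
w_N[\gamma]=\langle\phi_N|\mathcal Te^{-\int_0^\beta d\tau(\HB+\UIB\hat n_{\gamma(\tau)})}|\phi_N\rangle .
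\end{equation}
Averaging over walks with a uniform starting point gives $\overline{w_N}=\langle\phi_N|\hat c_0e^{-\beta\hat H}\hat c_0^\dagger|\phi_N\rangle$. Since $\hat c_0^\dagger|\phi_N\rangle$ overlaps with $|\Phi_N\rangle$,
\begin{equation}\label{eq:FK}
\EI(N)=-\lim_{\beta\to\infty}\beta^{-1}\ln\overline{w_N}.
\end{equation}

The property we need is that, for every walk,
\begin{equation}\label{eq:lc}
w_N[\gamma]^2\ge w_{N-1}[\gamma]\,w_{N+1}[\gamma].
\end{equation}
We prove this in App.~\ref{app:lc} with the method of stable polynomials, which goes back to Laguerre and was developed in Ref.~\cite{Borcea}. Related arguments have recently given spectral gaps and concavity in the particle number for other lattice models~\cite{Rayudu,Jiang,Wei}.

An average of log-concave sequences need not be log-concave, so Eq.~\eqref{eq:lc} does not imply that $\EI(N)$ is convex. The new step is to turn it into a lower bound on $w_{N\pm1}/w_N$ that does not depend on the walk. Such a bound survives the average.

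\subsection{Critical field theory}\label{sec:field}

Let $g=(t/U)/(t/U)_c-1$, so that $g>0$ is the SF. We make two assumptions.

(i) The bath has the standard scaling form at the tip of the lobe~\cite{Fisher}. It is described by the $O(2)$ Wilson-Fisher theory with velocity $v$ and correlation length $\xi\propto|g|^{-\nu}$. We measure energies relative to $\bar\mu N$, where $\bar\mu=\mu_c+O(g)$ is the center of the lobe in the MI and the line of unit filling in the SF. A particle or a hole at rest in the MI then costs $\Delta/2\propto|g|^\nu$.

(ii) At the critical point, the impurity and its short-range cloud form a nondegenerate core. The core carries an integer number $q$ of extra bosons and is separated by a gap from other core states. This is the charge quantization of Refs.~\cite{Huang,Chen}, and it excludes the halon couplings.

The bath operators we need are the neutral scalar $s$, which is the energy operator, and the lowest operators $\cO_q$ of charge $q$. Their scaling dimensions are~\cite{Chester,Liu}
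\begin{align}
x_s&=3-1/\nu=1.5114,& x_{\pm1}&=0.5191,\nonumber\\
x_{\pm2}&=1.2363,& x_{\pm3}&=2.109,\label{eq:dims}
\end{align}
with $\nu=0.6718$. The core cannot change its charge at low energy, so it couples only to neutral operators. With $\bm R(\tau)$ its position, the action is
\begin{align}
S={}&S_{O(2)}-g\int d^2r\,d\tau\,s\nonumber\\
&+\int d\tau\Big[E_0+\frac m2\dot{\bm R}^2+\lambda\,s(\bm R,\tau)+\dots\Big].\label{eq:S}
\end{align}
Here $E_0=E_c+O(g)$ is the core energy, which is analytic in $g$ for $q=0$. The constants $E_c$, $m$ and $\lambda$ depend on $\UIB$ to all orders.

At a length $\ell$, the dimensionless couplings are $\lambda\ell^{1-x_s}$ and $1/(mv\ell)$. The first omitted term, a coupling to the conserved density, scales as $1/\ell$. All of them vanish as $\ell\to\infty$ because $x_s>1$. This is the power counting of Ref.~\cite{Punk}, and it does not involve $q$. The fixed point is therefore stable for every $q$, and an expansion in $\lambda$ is controlled even when $\UIB$ is large.

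The charge enters through the injection operator. Adding the impurity conserves the number of bosons, so the $q$ bosons in the core must come from the critical bath. If $\hat d^\dagger$ creates the core, then at low energy
\begin{equation}\label{eq:ope}
\hat c^\dagger_{\bm r}=\hat d^\dagger_{\bm r}\,[\mathcal A\,\cO_{-q}(\bm r)+\dots].
\end{equation}
Here $\cO_0=1$, $\mathcal A$ is a constant, and the omitted operators have higher dimension. The consequences of Eqs.~\eqref{eq:S} and \eqref{eq:ope} are derived in App.~\ref{app:field}.

\section{Results}

We begin with the rigorous results in Sec.~\ref{sec:rig}. The critical behavior follows in Sec.~\ref{sec:crit}. We test it on solvable couplings in Sec.~\ref{sec:solv} and compare it with earlier calculations in Sec.~\ref{sec:comp}.

\subsection{Results for an arbitrary bath and coupling}\label{sec:rig}

Let $C=3|\UIB|+\UIB^2/(2U)$. In App.~\ref{app:proof} we prove that
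\begin{align}
\EI(N+1)-\EI(N)&\le\frac{\EB(N+k)-\EB(N)+C}{k},\label{eq:up}\\
\EI(N)-\EI(N-1)&\ge\frac{\EB(N)-\EB(N-k)-C}{k}.\label{eq:down}
\end{align}
These hold for all $t,U>0$, all real $\UIB$ and all integers $k\ge1$, provided the particle numbers lie between $0$ and $2M$. No assumption is made about the phase of the bath.

Set $N=M+q$, take the thermodynamic limit, and then let $k\to\infty$. This gives
\begin{equation}\label{eq:main}
\mu_-\le\cE_{q+1}-\cE_q\le\mu_+\qquad\text{for all }q.
\end{equation}
Choosing $k=|q|$ instead, in Eq.~\eqref{eq:down} for $q>0$ and in Eq.~\eqref{eq:up} for $q<0$, shows that $\cE_{q+1}-\cE_q\to\mu_\pm$ as $q\to\pm\infty$. There are three consequences.

First, at the critical point and in the SF we have $\mu_+=\mu_-=\mu$, and hence
\begin{equation}\label{eq:equiv}
\cE_q=\Ep+\mu q,\qquad\Ep^{\rm gc}=\Ep .
\end{equation}
All charge sectors share one threshold, and the two ensembles give the same polaron energy at every coupling.

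Second, for $\mu_-<\mu<\mu_+$ the infimum in Eq.~\eqref{eq:gc} is attained at a finite $q$. Summing Eq.~\eqref{eq:main} between $0$ and this $q$ yields
\begin{equation}\label{eq:diff}
0\le\Ep-\Ep^{\rm gc}(\mu)\le
\begin{cases}q\,(\mu-\mu_-),&q\ge0,\\|q|\,(\mu_+-\mu),&q\le0.\end{cases}
\end{equation}
The upper bound is the cost of the $|q|$ free holes or particles that compensate the bound charge when $N$ is fixed.

Third, the charge gaps of the different sectors obey the sum rule
\begin{equation}\label{eq:sum}
\sum_{q=-\infty}^{\infty}(\cE_{q+1}+\cE_{q-1}-2\cE_q)=\Delta .
\end{equation}
Reference~\cite{Alhyder} found that the $q=0$ term disappears at strong coupling, and concluded that the impurity keeps the bath out of the MI. Equation~\eqref{eq:sum} shows that the whole Mott gap is still present and has moved to other values of $q$.

\subsection{Results for fixed $\UIB$ and variation of the bath}\label{sec:crit}

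\begin{table}[t]
\caption{Critical behavior of a polaron that binds $q$ bosons. The columns give the leading singularity of the energy, the residue as $g\to0^+$, the exponent of the continuum in $A(\omega)$ at $g=0$, and the finite-size energy shift at $g=0$. The singularity for $q\ne0$ is on the MI side and scales as $|g|^{0.672}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$|q|$&Energy&$Z$&Continuum&Shift\\\hline
0&$|g|^{1.015}$&$Z_c+O(g^{0.687})$&0.023&$L^{-1.511}$\\
1&$\Delta/2$&$g^{0.697}$&0.038&$L^{-1}$\\
2&$\Delta$&$g^{1.661}$&1.473&$L^{-1}$\\
3&$3\Delta/2$&$g^{2.833}$&3.217&$L^{-1}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Energy}

We now use assumptions (i) and (ii). With $\ell=\min(\xi,L)$, the polaron energy near the transition is
\begin{align}
\Ep={}&E_0+\frac vL\,X_{|q|}(gL^{1/\nu})\nonumber\\
&+\lambda L^{-x_s}Y_{|q|}(gL^{1/\nu})+o(\ell^{-x_s}).\label{eq:fss}
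\end{align}
The second term is the lowest energy of the bath alone with charge $-q$, so $X_0=0$. The third is $\lambda\langle s\rangle$ in that state. Both scaling functions are universal up to normalization.

For a charged polaron in the thermodynamic limit, Eq.~\eqref{eq:fss} becomes
\begin{equation}\label{eq:cusp}
\Ep=E_c+O(g)+\begin{cases}\tfrac12|q|\,\Delta,&g<0,\\0,&g>0.\end{cases}
\end{equation}
The energy is continuous and has a cusp with infinite slope on the MI side only. The amplitude is quantized, since $(\Ep-E_c)/\Delta\to|q|/2$.

The cusp is the upper bound in Eq.~\eqref{eq:diff} at $\mu=\bar\mu$. It is thus absent from $\Ep^{\rm gc}(\bar\mu)$, the energy of an impurity that has equilibrated with a reservoir. It is present in the threshold for injection, which conserves $N$.

For a neutral polaron, only $\lambda\langle s\rangle$ remains, and
\begin{equation}\label{eq:neutral}
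\Ep=E_c+E_0'\,g+D_\pm|g|^{3\nu-1}+\dots,
\end{equation}
where $\pm$ is the sign of $g$. Since $3\nu-1=1.015>1$, the energy is continuously differentiable and has no cusp. The singular part of its slope is proportional to that of the specific heat of the three-dimensional XY model. The coupling $\lambda$ vanishes at first order in $\UIB$, because $\Ep=\UIB+O(\UIB^2)$ for all $t$. No symmetry forbids it at second order.

\subsubsection{Residue and line shape}

For $q\ne0$, Eq.~\eqref{eq:ope} makes $G(\tau)$ proportional to the local correlation function of $\cO_q$. At the critical point, this gives
\begin{equation}\label{eq:edge}
A(\omega)\propto(\omega-\Ep)^{2x_q-1},\qquad Z\propto L^{-2x_q}.
\end{equation}
A charged polaron therefore suffers an orthogonality catastrophe, although it is mobile. For $|q|=1$ the edge is almost a step.

In the SF, $\cO_q$ has an expectation value and a pole appears at the threshold. Its residue is
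\begin{equation}\label{eq:Z}
Z\simeq|\mathcal A|^2|\langle\cO_q\rangle|^2\propto g^{2\nu x_q}\propto f_0^{\,x_q/x_1},
\end{equation}
where $f_0$ is the condensate fraction. We identify this pole with the new ground-state polaron of Ref.~\cite{Alhyder}. It is a core that has taken its $q$ bosons from the condensate.

In the MI, the threshold consists of the core and $|q|$ compensating particles or holes. If $\lambda>0$, these are free and there is no pole. If $\lambda<0$, they bind, but the binding energy and the residue are of order $\exp(-\text{const}/|g|^{2\nu-1})$. Such weak binding does not affect Eq.~\eqref{eq:cusp}.

For $q=0$, the pole survives at the critical point, with a continuum $\propto(\omega-\Ep)^{2x_s-3}$ above it, in agreement with Ref.~\cite{Punk}. Across the transition we find
\begin{equation}\label{eq:Z0}
Z=Z_c+F_\pm|g|^{4\nu-2}+\dots,\qquad Z_c>0.
\end{equation}
As $4\nu-2=0.687$, the residue of a neutral polaron has an infinite slope at the transition even though its energy does not.

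\subsection{Solvable couplings}\label{sec:solv}

\subsubsection{$\UIB=U$}

At this coupling, the model has the well-known $SU(2)$ symmetry of two-component bosons~\cite{Eisenberg}. Let $\hat S=\sum_{\bm r}\hat c^\dagger_{\bm r}\hat a_{\bm r}$, and use
\begin{equation}\label{eq:comm}
[\HB,\hat a_{\bm r}]=t\sum_{\bm s}\hat a_{\bm s}-U\hat n_{\bm r}\hat a_{\bm r},
\end{equation}
where $\bm s$ runs over the neighbors of $\bm r$. One finds $(\hat H-4t)\hat S=\hat S\HB$ on states without an impurity. The eigenstate $\hat S|\Psi_{N+1}\rangle/\sqrt{N+1}$ is normalized and positive, so it equals $|\Phi_N\rangle$. For all $t$ and $L$, it follows that
\begin{equation}\label{eq:su2}
\cE_q=b_{q+1}+4t,\qquad Z=\frac{|\langle\Psi_M|\hat a_0|\Psi_{M+1}\rangle|^2}{M+1}.
\end{equation}
The polaron energy is the energy for adding a boson, shifted by $4t$, and the residue is the number-conserving expression for $f_0$. These are Eqs.~\eqref{eq:cusp} and \eqref{eq:Z} with $q=-1$, obtained without assumption (ii).

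We can also compute $\lambda$ here. The core energy $\cE_{-1}=4t$ has no singular part, so $\lambda=0$. The Hellmann-Feynman theorem gives $\partial\cE_{-1}/\partial\UIB=\langle\hat n_{\bm r}(\hat n_{\bm r}-1)\rangle=2\,\partial e/\partial U$, whose singular part is $2\langle s\rangle/U$. Hence $\lambda\simeq2(\UIB-U)/U$ near this coupling. In the MI close to the transition, the ground-state pole of the repulsive polaron thus disappears at $\UIB=U$.

\subsubsection{Large filling}

Take the integer filling $n\to\infty$ at fixed $J=tn$. The bath becomes the rotor model
\begin{equation}
\hat H_{\rm rot}=\frac U2\sum_{\bm r}\hat l_{\bm r}^2-2J\sum_{\langle\bm r,\bm s\rangle}\cos(\hat\theta_{\bm r}-\hat\theta_{\bm s}),
\end{equation}
with $\hat l_{\bm r}=\hat n_{\bm r}-n$, and the impurity hopping $J/n$ vanishes. For $\UIB=-qU$ with any integer $q$, completing the square on the impurity site gives
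\begin{equation}
\hat H=e^{iq\hat\theta_{\bm r}}\hat H_{\rm rot}e^{-iq\hat\theta_{\bm r}}+E_0,
\end{equation}
with $E_0=n\UIB-q^2U/2$. Therefore
\begin{equation}
G(\tau)=e^{-E_0\tau}\langle e^{iq\hat\theta_{\bm r}(\tau)}e^{-iq\hat\theta_{\bm r}(0)}\rangle
\end{equation}
at all times and for all $J/U$. Equation~\eqref{eq:ope} is here an operator identity, and every value of $q$ occurs. Because the fixed point is stable, the critical behavior at each solvable coupling extends to an open interval of $\UIB$ around it.

\subsection{Comparison with QGW and QMC}\label{sec:comp}

The QGW bath is quadratic and has $\nu=1/2$, $x_s=1$ and $x_q=|q|/2$. The coupling $\lambda$ is then marginal, and $\langle s\rangle$ has a square-root singularity. A Gaussian bath thus produces a cusp for neutral and charged polarons alike. Interactions among the critical modes remove the first cusp and change the exponent of the second. Our results also imply that $\Ep$ and $Z$ are continuous at the transition, so we attribute the jumps in Ref.~\cite{Alhyder26} to the approximations made there.

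Equation~\eqref{eq:su2} provides a benchmark at strong coupling. The published location of the tip, $U/t=16.7424(1)$ and $\mu_c/t=6.21(2)$~\cite{Capogrosso,Soyler}, gives $\Ep=\mu_c+4t=0.610(1)\,U$ for $\UIB=U$ at the critical point. Equation~\eqref{eq:fss} also shows that the $1/L$ extrapolation used in Ref.~\cite{Alhyder} has the correct form at $g=0$ for charged polarons. For neutral ones the leading correction is $L^{-1.511}$.

\v{C}ufar \textit{et al.} fitted weak-coupling data for $5\le L\le10$ to the form $\Ep-\UIB\propto L^{-b}f(gL^a)$~\cite{Cufar}. They obtained $b=0.05\pm0.078$ and $a=0.74\pm0.26$, the latter far from $1/\nu=1.49$. In Eq.~\eqref{eq:fss}, $\Ep-\UIB$ tends to the nonzero constant $E_c-\UIB$ at $g=0$, which accounts for $b\simeq0$. The slope at $g=0$ is
\begin{equation}\label{eq:slope}
\frac{\partial\Ep}{\partial g}=E_0'+\lambda Y_0'(0)L^{2/\nu-3}\simeq\sigma\ln\frac L{L_0},
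\end{equation}
with constants $\sigma$ and $L_0$. The last form applies at all accessible sizes because $2/\nu-3=-0.023$.

The fit models this slope by $L^{a-b}$ and so returns an effective exponent $a\simeq1/\ln(L/L_0)$. The reported value corresponds to $L_0\approx2$, a microscopic length, as it should. We have not refitted the data. Our prediction is that $a$ is not a critical exponent and decreases toward zero with increasing $L$.

\section{Discussion and outlook}

We have shown that the number of bosons bound to the impurity organizes the behavior of lattice Bose polarons at the MI-SF transition. It bounds the difference between the ensembles, fixes the amplitude of the cusp, and selects the operator that governs the residue and the line shape.

Equations~\eqref{eq:up}--\eqref{eq:sum} and \eqref{eq:su2} are rigorous. The exponents in Table~\ref{tab} are not theorems about the lattice model, since they rest on assumptions (i) and (ii). We have also not located the halon couplings at which $q$ changes, although at least one must lie between $\UIB=0$ and $\UIB=U$. Near them, the asymptotic regime will be narrow.

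Experimentally, the ratio of the threshold shift to the Mott gap measures $|q|$. At the critical point, the Ramsey contrast of a charged polaron decays in time with the exponent $2x_q$. Increasing the attraction should therefore give access to the dimensions of successive charged operators of the $O(2)$ theory with a single impurity. The proof of Eq.~\eqref{eq:main} does not depend on the impurity mass or the spatial dimension, and it would be interesting to apply the same approach to the interaction between two polarons.

\appendix

\section{Further details on the worldline method}\label{app:worldline}

\subsection{Log-concavity}\label{app:lc}

Write a state of at most $K$ bosons as $p(\hat a^\dagger)|0\rangle$, where $p(z_1,\dots,z_M)$ is a polynomial of degree at most $K$. Call $p$ stable if it is nonzero whenever all $\mathrm{Im}\,z_{\bm r}>0$. We show that $\exp[-\tau(\HB+\sum_{\bm r}V_{\bm r}\hat n_{\bm r})]$ preserves stability for $\tau\ge0$ and real $V_{\bm r}$.

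Consider first the one-body part, including the term $-U\hat n_{\bm r}/2$, and let $h$ be its matrix. Its exponential acts by the substitution $z_{\bm s}\to\sum_{\bm r}(e^{-\tau h})_{\bm r\bm s}z_{\bm r}$. The matrix $e^{-\tau h}$ has nonnegative entries and a positive diagonal. The substitution keeps every variable in the upper half plane and so preserves stability.

Next, $\hat n_{\bm r}$ acts as $z\partial_z$ with $z=z_{\bm r}$. Fix all variables in the upper half plane. As a polynomial in $z$, a stable $p$ has $d\le K$ zeros $\zeta_j$, all with $\mathrm{Im}\,\zeta_j\le0$, and
\begin{equation}\label{eq:logder}
\frac{z\partial_zp}{p}=\sum_{j=1}^d\frac z{z-\zeta_j}.
\end{equation}
The map $\zeta\mapsto z/(z-\zeta)$ has its pole in the upper half plane, so it sends the closed lower half plane into a closed disk. The boundary of the disk contains $1$ and $0$, the images of $\zeta=0$ and $\zeta=\infty$. The disk therefore meets the real axis exactly in $[0,1]$. By convexity of the disk, the sum in Eq.~\eqref{eq:logder} lies in $[0,d]$ whenever it is real. It follows that $1\pm\epsilon\hat n_{\bm r}$ preserves stability for $0<\epsilon<1/K$, and so does the product $1-\epsilon^2\hat n_{\bm r}^2$.

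By Hurwitz's theorem, a limit of stable polynomials of bounded degree is stable or identically zero. The second case cannot occur below, because the limiting operators are invertible. Thus $e^{-u\hat n_{\bm r}^2}=\lim_{j\to\infty}(1-u\hat n_{\bm r}^2/j)^j$ preserves stability for $u\ge0$. The Trotter formula then gives the claim.

A walk has finitely many jumps, so the operator in Eq.~\eqref{eq:w} is a finite product of such exponentials. Apply it to the stable state
\begin{equation}
(1+\hat a_0^\dagger)^K|0\rangle=\sum_{N=0}^K\binom KN\sqrt{N!}\,|\phi_N\rangle
\end{equation}
and set all $z_{\bm r}=y/\sqrt M$. This evaluation is the overlap with $\langle0|e^{y\hat a_0}=\sum_Ny^N\langle\phi_N|/\sqrt{N!}$, and it gives
\begin{equation}
P(y)=\sum_{N=0}^K\binom KNw_N[\gamma]\,y^N .
\end{equation}
The polynomial $P$ is real and has no zeros with $\mathrm{Im}\,y>0$, so all its zeros are real. Newton's inequalities~\cite{HLP} state that in this case $w_N^2\ge w_{N-1}w_{N+1}$ for $0<N<K$. Since $K$ is arbitrary, Eq.~\eqref{eq:lc} follows. Setting $\UIB=0$ and letting $\beta\to\infty$ shows that $\EB(N)$ is convex.

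\subsection{Bounds for a static impurity}

Let $E_V(N)$ be the ground-state energy of $\hat H_V=\HB+V\hat n_{\bm r_0}$, with $N\le2M$. For $V\ge0$, clearly $E_V\ge\EB$. We now treat $V\le0$.

By the Perron-Frobenius theorem, the bosonic ground state is also the lowest state of distinguishable particles. We may therefore use the product of the $(N-1)$-particle ground state and a uniform orbital as a trial state. This gives
\begin{align}
\mu_N&\equiv E_V(N)-E_V(N-1)\nonumber\\
&\le-4t+U(N-1)/M\le-4t+2U .\label{eq:muN}
\end{align}
For $V=0$, dropping the repulsion felt by one particle also gives $\mu_N\ge-4t$. The $b_q$ are thus bounded uniformly in $L$, and $\mu_\pm$ are finite.

In the $N$-particle ground state, let $\rho=\langle\hat n_{\bm r}\rangle$ be the largest site occupation. Equation~\eqref{eq:comm} and the Cauchy-Schwarz inequality give
\begin{align}
0&\le\langle\hat a_{\bm r}^\dagger[\hat H_V-E_V(N-1)]\hat a_{\bm r}\rangle\nonumber\\
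&\le t\sum_{\bm s}\langle\hat a^\dagger_{\bm r}\hat a_{\bm s}\rangle-U\langle\hat n_{\bm r}(\hat n_{\bm r}-1)\rangle+(|V|+\mu_N)\rho\nonumber\\
&\le\rho\,[4t-U(\rho-1)+|V|+\mu_N].
\end{align}
With Eq.~\eqref{eq:muN}, we obtain $\rho\le3+|V|/U$. Integrating $\partial E_V/\partial V=\langle\hat n_{\bm r_0}\rangle$ yields
\begin{equation}\label{eq:static}
E_V(N)\ge\EB(N)-3|V|-V^2/(2U).
\end{equation}
Since $\varepsilon_{\bm k}\ge0$, we have $E_{\UIB}(N)\le\EI(N)$. The trial state $\hat c_0^\dagger|\Psi_N\rangle$ gives $\EI(N)\le\EB(N)+\UIB N/M$. The $\cE_q$ are therefore bounded as well.

\subsection{Proof of Eqs.~\eqref{eq:up} and \eqref{eq:down}}\label{app:proof}

Bounding each factor in Eq.~\eqref{eq:w} by its norm gives, for every walk,
\begin{equation}\label{eq:wup}
w_N[\gamma]\le e^{-\beta E_{\UIB}(N)}.
\end{equation}

For a lower bound, note that both $\phi_N$ and $\Psi_N$ have finitely many components, all positive. Thus $\phi_N\ge\kappa_N\Psi_N$ componentwise, with $\kappa_N>0$ independent of $\beta$ and $\gamma$. The evolution operator has nonnegative matrix elements, so
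\begin{equation}
w_N[\gamma]\ge\kappa_N^2e^{-\beta\EB(N)}\big\langle e^{-\UIB\int_0^\beta d\tau\,n_{\gamma(\tau)}(\tau)}\big\rangle .
\end{equation}
The average is over the boson worldlines of the unperturbed ground state. These form a stationary process with mean occupation $N/M$ on every site. Jensen's inequality then gives
\begin{equation}\label{eq:wlow}
w_N[\gamma]\ge\kappa_N^2e^{-\beta[\EB(N)+\UIB N/M]}.
\end{equation}

Now divide Eq.~\eqref{eq:wlow} for $N'$ by Eq.~\eqref{eq:wup} for $N$, with $N,N'\le2M$. For $\UIB\ge0$, use $E_{\UIB}\ge\EB$ and $\UIB N'/M\le C$. For $\UIB<0$, use Eq.~\eqref{eq:static} and $\UIB N'/M\le0$. In both cases,
\begin{equation}\label{eq:ratio}
\frac{w_{N'}[\gamma]}{w_N[\gamma]}\ge\kappa_{N'}^2e^{-\beta[\EB(N')-\EB(N)+C]}.
\end{equation}

Equation~\eqref{eq:lc} implies $w_{N\pm1}/w_N\ge(w_{N\pm k}/w_N)^{1/k}$. Combining this with Eq.~\eqref{eq:ratio} for $N'=N\pm k$, we obtain
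\begin{equation}
w_{N\pm1}[\gamma]\ge\kappa_{N\pm k}^{2/k}\,e^{-\beta[\EB(N\pm k)-\EB(N)+C]/k}\,w_N[\gamma].
\end{equation}
The prefactor does not depend on $\gamma$. Averaging over walks and using Eq.~\eqref{eq:FK} gives Eq.~\eqref{eq:up} for the upper sign and Eq.~\eqref{eq:down} for the lower sign.

\section{Further details on the field theory}\label{app:field}

\subsection{Energy}

For $N=M$, the critical bath has charge $-q$. At $\lambda=0$, the energy is $E_0$ plus the lowest bath energy in that sector. By finite-size scaling, the latter is the second term of Eq.~\eqref{eq:fss}. For $L\to\infty$, it tends to $|q|\Delta/2$ in the MI, where like charges repel and separate. It tends to zero for $g\ge0$.

The first-order correction is $\lambda\langle s\rangle$. It has dimension $x_s$ and gives the third term of Eq.~\eqref{eq:fss}. For $L\to\infty$, it is proportional to $\xi^{-x_s}\propto|g|^{3\nu-1}$.

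At order $\lambda^j$, there are $j$ insertions of $s$ and $j-1$ relative times. Short time separations renormalize $E_0$, $\lambda$ and the omitted couplings. Separations of order $\ell/v$ contribute $\ell^{-1}(\lambda\ell^{1-x_s})^j$, which is $o(\ell^{-x_s})$ for $j\ge2$. Recoil and the density coupling contribute at most $O(\ell^{-2})$. The leading irrelevant bulk operator contributes $O(\ell^{-1-\omega_1})$, where $\omega_1\simeq0.79$ is the correction-to-scaling exponent. Both are again $o(\ell^{-x_s})$. This gives Eqs.~\eqref{eq:fss}--\eqref{eq:neutral}.

\subsection{Green's function}

At $\lambda=0$, the core and the bath factorize, and Eq.~\eqref{eq:ope} gives
\begin{align}
G(\tau)={}&|\mathcal A|^2e^{-E_0\tau}\int d^2r\,\frac m{2\pi\tau}e^{-mr^2/2\tau}\nonumber\\
&\times\langle\cO_q(\bm r,\tau)\cO_{-q}(\bm0,0)\rangle .\label{eq:G}
\end{align}
At $g=0$, the correlator is $(v^2\tau^2+r^2)^{-x_q}$. Since $\langle r^2\rangle=2\tau/m$, the integral equals
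\begin{equation}
(v\tau)^{-2x_q}\Big[1-\frac{2x_q}{mv^2\tau}+\dots\Big].
\end{equation}
Insertions of $\lambda s$ renormalize $\mathcal A$ and $E_0$ and add relative corrections $O(\tau^{1-x_s})$. An inverse Laplace transform then gives the edge in Eq.~\eqref{eq:edge}.

On a torus, the lowest state contributes the squared matrix element of $\cO_{-q}$, which scales as $L^{-2x_q}$. In the SF, the correlator tends to $|\langle\cO_q\rangle|^2\propto\xi^{-2x_q}$. Together with $f_0\propto\xi^{-2x_1}$, this gives Eq.~\eqref{eq:Z}.

For $q=0$, let $\Gamma(\tau)$ be the connected correlator of $s$ along the core worldline. To second order,
\begin{align}
\ln G(\tau)={}&\ln|\mathcal A|^2-(E_0+\lambda\langle s\rangle)\tau\nonumber\\
&+\lambda^2\int_0^\tau d\tau'(\tau-\tau')\Gamma(\tau').
\end{align}
The constant term at large $\tau$ is
\begin{equation}
\ln Z=\ln|\mathcal A|^2-\lambda^2\int d\tau\,\tau\,\Gamma(\tau).
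\end{equation}
Beyond a microscopic cutoff, $\Gamma=\tau^{-2x_s}\Gamma_\pm(v\tau/\xi)$. The integral converges at large $\tau$ even for $\xi=\infty$, so $Z_c>0$. Its singular part scales as $\xi^{2-2x_s}\propto|g|^{4\nu-2}$, which gives Eq.~\eqref{eq:Z0}. The next term in Eq.~\eqref{eq:ope} adds only $\langle s\rangle\propto|g|^{3\nu-1}$. At $g=0$, $\ln G$ approaches its asymptote as $\tau^{2-2x_s}$, which gives the continuum exponent $2x_s-3$.

\subsection{Binding in the MI}

The expansion in $\lambda$ can miss a weakly bound state of the core and a compensating particle or hole. The latter has mass $m_*=\Delta/(2v^2)\ll m$ and feels a potential $W(\bm r)$ of range $\xi$. In Eq.~\eqref{eq:S}, the core acts as the local shift $g\to g-\lambda\delta(\bm r-\bm R)$. Since a uniform shift of $g$ changes the rest energy $\Delta/2$, we have
\begin{equation}
\alpha\equiv m_*\int d^2r\,W=-\frac{m_*\lambda}{2}\frac{\partial\Delta}{\partial g}\propto\lambda|g|^{2\nu-1}.
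\end{equation}
This has the sign of $\lambda$ and vanishes at the transition.

In two dimensions, a weak short-range potential has no bound state if $\alpha>0$. If $\alpha<0$, it has one bound state, whose binding energy $B$ obeys $\ln(B/\Delta)\simeq-2\pi/|\alpha|$~\cite{Simon}. This state extends over an area $1/(m_*B)$, so its weight at the core, and hence $Z$, is exponentially small too. For $|q|\ge2$, the repulsion between the compensating charges only reduces the binding per charge.

\begin{thebibliography}{99}
\bibitem{Massignan} P. Massignan \textit{et al.}, Rev. Mod. Phys. \textbf{98}, 035002 (2026).
\bibitem{Grusdt} F. Grusdt, N. Mostaan, E. Demler, and L. A. Pe\~na Ardila, Rep. Prog. Phys. \textbf{88}, 066401 (2025).
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
\bibitem{Punk} M. Punk and S. Sachdev, Phys. Rev. A \textbf{87}, 033618 (2013).
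\bibitem{Colussi} V. E. Colussi, F. Caleffi, C. Menotti, and A. Recati, Phys. Rev. Lett. \textbf{130}, 173002 (2023).
\bibitem{Alhyder} R. Alhyder, V. E. Colussi, M. \v{C}ufar, J. Brand, A. Recati, and G. M. Bruun, SciPost Phys. \textbf{19}, 002 (2025), arXiv:2412.07597.
\bibitem{Alhyder26} R. Alhyder, A. Recati, and G. M. Bruun, arXiv:2609.35696.
\bibitem{Hartweg} T. Hartweg, T. Gupta, and G. Pupillo, Phys. Rev. B \textbf{112}, L220201 (2025).
\bibitem{Zhang} C. Zhang, arXiv:2601.11058 and arXiv:2601.11062.
\bibitem{Cufar} M. \v{C}ufar, R. Alhyder, C. J. Bradly, V. E. Colussi, G. M. Bruun, J. Brand, and A. Recati, arXiv:2604.17824.
\bibitem{Huang} Y. Huang, K. Chen, Y. Deng, and B. Svistunov, arXiv:1608.02232.
\bibitem{Chen} K. Chen, Y. Huang, Y. Deng, and B. Svistunov, arXiv:1807.02168.
\bibitem{Whitsitt} S. Whitsitt and S. Sachdev, arXiv:1709.04919.
\bibitem{Troyer} S. Sachdev, M. Troyer, and M. Vojta, Phys. Rev. Lett. \textbf{86}, 2617 (2001).
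\bibitem{Powell} S. Powell and S. Sachdev, arXiv:cond-mat/0608611.
\bibitem{Langer} M. E. Fisher and J. S. Langer, Phys. Rev. Lett. \textbf{20}, 665 (1968).
\bibitem{Borcea} J. Borcea and P. Br\"and\'en, Invent. Math. \textbf{177}, 541 (2009).
\bibitem{Rayudu} C. Rayudu and J. Takahashi, arXiv:2607.10765.
\bibitem{Jiang} W. Jiang, arXiv:2609.25037.
\bibitem{Wei} D. Wei, arXiv:2609.26802.
\bibitem{Chester} S. M. Chester \textit{et al.}, J. High Energy Phys. 06 (2020) 142.
\bibitem{Liu} J. Liu, D. Meltzer, D. Poland, and D. Simmons-Duffin, J. High Energy Phys. 09 (2020) 115.
\bibitem{Eisenberg} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. \textbf{89}, 220403 (2002).
\bibitem{Capogrosso} B. Capogrosso-Sansone, \c{S}. G. S\"oyler, N. Prokof'ev, and B. Svistunov, Phys. Rev. A \textbf{77}, 015602 (2008).
\bibitem{Soyler} \c{S}. G. S\"oyler, M. Kiselev, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. \textbf{107}, 185301 (2011).
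\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \textit{Inequalities}, 2nd ed. (Cambridge University Press, 1952).
\bibitem{Simon} B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).
\end{thebibliography}

\end{document}
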